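# Infinite bifurcation cascades of a meniscus driven by surface acoustic waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A meniscus driven by surface acoustic waves (SAW) is analysed in the thin-film model of Mitas, Manor and Thiele. Their numerical continuation found two saddle-node bifurcations for a wetting liquid and a short snaking curve for a partially wetting one. We prove that the number of folds is unbounded in both cases and determine the scaling laws. For a wetting liquid, infinitely many folds accumulate at one Weber number. Successive coating thicknesses have the limiting ratio $e^{2\pi/\sqrt3}$, and the states acquire a geometric sequence of unstable eigenvalues. For a partially wetting liquid with vanishing precursor thickness, the branch snakes without end. Its amplitude decays algebraically, as $n^{-1/3}$ in the number $n$ of liquid ridges, and a state with $n$ ridges has at least $n-1$ unstable modes.

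## I. Introduction

Many coating processes draw a thin film out of a meniscus. In the classical setting a plate is withdrawn from a bath, and its speed selects the film thickness [2]. If the liquid wets the plate only partially, a foot of liquid may form and several steady states coexist. The bifurcation curve can then snake about a limiting speed with exponentially decreasing amplitude [3–5]. Tseluiko et al. [6] explained this by a Shilnikov-type argument. It presupposes a heteroclinic chain through a saddle-focus that represents the flat part of the foot.

A SAW in the substrate can replace the motion of the plate [7]. For a wetting liquid, Morozov and Manor [8] found a stable and an unstable branch that meet in one saddle-node bifurcation (fold). Mitas, Manor and Thiele [1] detected a second fold at very small coating thickness, beyond which the branch appears to end at a critical Weber number.

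For partial wetting, Ref. [1] reports a finite snaking curve, with ten folds in its main example and an apparently exponential decay. The states become more unstable along it, and the number of folds grows as wettability decreases. That work also maps the Hopf bifurcations that lead to ridge shedding. Related numerical studies are Refs. [9,10]. To our knowledge, none of these fold structures has been derived analytically.

Here we determine the cascades that underlie these observations.

1. For a wetting liquid there are infinitely many folds, with explicit limiting ratios (Theorem 1).
2. For a partially wetting liquid the number of folds is unbounded as the precursor thickness vanishes. The limiting curve snakes algebraically, with an explicit phase law (Theorem 2).
3. The number of unstable eigenvalues grows without bound along both cascades (Theorems 3 and 4).

The mechanism differs from that of Ref. [6], because there is no flat foot. The SAW flux behaves as $h^4$ in thin films, so the steady equation reduces to $h'''=h$. The dry substrate itself then acts as the saddle-focus.

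Several ideas are borrowed. A branch spiralling about a singular solution is familiar from the Gelfand problem [11], and a geometric sequence of eigenvalues from the Efimov effect [12]. Lyapunov functions for third-order thin-film equations appear in Ref. [13]. Parabolic drops joined through thin regions appear in Refs. [14,15].

Section II introduces the model and classifies its steady profiles. Section III treats the reference state without a coating film. Section IV contains the main results, first for the folds and then for stability. Section V concludes.

## II. Model

We use the model of Ref. [1] for a resting plate without gravity,

$$\partial_t h=-\partial_x\Big\{\frac{h^3}{3}\,\partial_x\Big[\frac{\partial_{xx}h}{\mathrm{We}_s}-f'(h)\Big]-\epsilon_s\,h\,v_s(h)\Big\},\tag{1}$$

$$f=\mathrm{Ha}\Big(\frac{h_p^3}{5h^5}-\frac1{2h^2}\Big),\qquad v_s=\frac1{4h}\Big(\frac{h\sinh2h-h\sin2h+2\cos h\cosh h}{\cos2h+\cosh2h}-1\Big).$$

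Here $\mathrm{We}_s$ is the Weber number, $\epsilon_s$ the SAW strength, $\mathrm{Ha}$ the Hamaker number and $h_p$ the precursor thickness. The sign of the driving term is chosen so that liquid is carried away from the meniscus, which lies on the right.

The domain is $x\le0$. At $x=0$ we impose $h=h_m$ and $\partial_{xx}h=1$, with $h_m>0$ fixed. As $x\to-\infty$ the profile approaches a flat film of unknown coating thickness $h_c$.

Let $K=(3\mathrm{We}_s\epsilon_s/8)^{-2/3}$. Measuring $x$ in units of $K^{1/2}$ and $t$ in units of $8K^{1/2}/\epsilon_s$ gives

$$\partial_th=-\partial_x\{h^3\partial_x[\partial_{xx}h-w'(h)]-q(h)\},\qquad \partial_{xx}h|_{x=0}=K,\tag{2}$$

where

$$q=8hv_s,\quad w=\frac{\theta^2}{2}F\Big(\frac h{h_p}\Big),\quad F(H)=\frac{2}{3H^5}-\frac5{3H^2},\quad \theta^2=\frac{3K\,\mathrm{We}_s\mathrm{Ha}}{5h_p^2}.$$

The parameter $\theta$ is the scaled equilibrium contact angle. A sweep in $\epsilon_s$ has $\theta\propto K^{1/2}$, and a sweep in $\mathrm{We}_s$ has $\theta\propto K^{-1/4}$.

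We need only two properties of the flux, both proved in Appendix A. First, $q'>0$ for $h>0$. Second, $q/h^4=1+O(h^4)$ is analytic in $h^4$.

Steady profiles satisfy

$$h'''=w''(h)h'+g,\qquad g=\frac{q(h)-q(h_c)}{h^3}.\tag{3}$$

We consider those with $h<h_m$ for $x<0$.

**Lemma 1.** For each $h_c\in(0,h_m)$ and $\theta\ge0$, exactly one such solution tends to $h_c$ at $-\infty$ and has $h(0)=h_m$. It satisfies $h>h_c$. Its curvature $\mathcal K=h''(0)$ is analytic in $(h_c,\theta)$ wherever it is positive.

*Proof.* The spatial eigenvalues of the flat film solve $\nu^3=w''(h_c)\nu+q'(h_c)/h_c^3$. Their sum is zero and their product is positive, so the unstable manifold is one-dimensional. Define

$$P=h''-w'(h),\qquad E=\tfrac12h'^2-w(h)+w(h_c)-P\,(h-h_c).\tag{4}$$

Then $P'=g$ and $E'=-(h-h_c)g\le0$. Hence $E<0$ on both halves of the unstable manifold. At $h=h_c$ one would have $E\ge0$, so neither half returns to that height. Only the upper half can therefore reach $h_m$.

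Suppose it never does. Then $P$ is bounded, since otherwise $h''\to\infty$, and so the whole orbit is bounded. By LaSalle's principle it converges to the flat film, where $E=0$. This is impossible.

If $\mathcal K>0$, the first crossing of $h_m$ is transversal. Analytic dependence of the unstable manifold on parameters gives the last claim. ∎

Thus the bifurcation diagram is the set $\mathcal K=K$. By a fold we mean a turning point of the control parameter along it.

For stability, perturb the profile by $\eta(x)e^{\lambda t}$. The flux perturbation is $Z=h^3[\eta'''-(w''\eta)'-g_h\eta]$, where $g_h=\partial g/\partial h$, and mass conservation reads $\lambda\eta=-Z'$. For $\lambda\neq0$ the eigenvalue problem becomes

$$\lambda Z=-h^3\,[Z''''-(w''Z')'-g_hZ'],\qquad Z'(0)=Z'''(0)=0,\tag{5}$$

with $Z$ decaying at $-\infty$. The coefficient $g_h$ is bounded on $h_c\le h\le h_m$, uniformly in $h_c$.

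Below, $c$ and $C$ denote positive constants, $a\asymp b$ means $cb\le a\le Cb$, and $\omega=e^{2\pi i/3}$.

## III. Meniscus without coating film

For $w=0$ and $h_c=0$, Eq. (3) reads $h'''=q(h)/h^3=h+O(h^5)$. The unstable manifold of the origin gives a solution $h_*=e^x+O(e^{5x})$, up to translation. It is increasing and convex, so it reaches $h_m$. We denote its curvature there by $K_*>0$. Both cascades accumulate at

$$\mathrm{We}_s\epsilon_s=B_*:=\tfrac83K_*^{-3/2}.$$

To compare other increasing profiles with $h_*$, set $y=(h'/h)^2$ and let a dot denote $d/d\ln h$. For $w=0$,

$$\ddot y+3\dot y+2y=\frac{2\,[q(h)-q(h_c)]}{h^4\sqrt y},\qquad h''=h\,(y+\tfrac12\dot y).\tag{6}$$

The reference state has $y_*=1+O(h^4)$. The difference $z=y-y_*$ obeys

$$\ddot z+3\dot z+\big(2+y_*^{-3/2}q/h^4\big)z=\mathcal R,\qquad \mathcal R=O(|z|^2+|h_c/h|^4).$$

The bracket equals $3+O(h^4)$. The homogeneous equation therefore has complex conjugate solutions

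$$z_\pm=h^{\mu_\pm}[1+O(h^4)],\qquad \mu_\pm=-\tfrac32\pm\tfrac{\sqrt3}2i,$$

whose Wronskian has modulus $\sqrt3\,h^{-3}$. Define amplitudes $\beta_\pm(h)$ by $(z,\dot z)=\sum_\pm\beta_\pm(z_\pm,\dot z_\pm)$.

**Lemma 2.** Suppose that $m=|z|+|\dot z|+|h_c/h_0|^2$ is sufficiently small at a height $h_0\le h_m$. Then the solution continues to $h_m$, and

$$|\beta_\pm(h)-\beta_\pm(h_0)|\le Cm^2h_0^{3/2}\qquad(h_0\le h\le h_m).$$

The constants do not depend on $h_0$, and $z$ and $h_c$ may be complex.

*Proof.* Variation of constants gives $|\dot\beta_\pm|\le Ch^{3/2}|\mathcal R|$. Initially $|\beta_\pm|\le C_0mh_0^{3/2}$. As long as twice this bound holds, $|\mathcal R|\le Cm^2(h_0/h)^3$. Integration gives the stated estimate, which for small $m$ prevents the doubled bound from being reached. ∎

## IV. SAW-driven meniscus

### A. Without wettability

For $\mathrm{Ha}=0$ every profile is increasing and convex. The branch is then the graph $\mathrm{We}_s\epsilon_s=\frac83\mathcal K(h_c)^{-3/2}$.

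**Theorem 1.** There are constants $C_1>0$ and $\varphi$ such that, as $h_c\to0$,

$$\mathcal K(h_c)=K_*+h_c^{3/2}\Big[C_1\cos\Big(\tfrac{\sqrt3}{2}\ln h_c+\varphi\Big)+o(1)\Big].\tag{7}$$

The expansion may be differentiated in $\ln h_c$ any number of times. Infinitely many steady states coexist at $\mathrm{We}_s\epsilon_s=B_*$. The folds at small $h_c$ form an infinite sequence and are nondegenerate. Their thicknesses $h_j$ and values $B_j$ of $\mathrm{We}_s\epsilon_s$ satisfy

$$\frac{h_j}{h_{j+1}}\to e^{2\pi/\sqrt3}\approx37.6,\qquad \frac{B_j-B_*}{B_{j+1}-B_*}\to-e^{\sqrt3\pi}\approx-231.\tag{8}$$

*Proof.* We first show that the film region excites the oscillatory modes, and then carry them to the meniscus.

*Film region.* In terms of $H=h/h_c$, Eq. (3) is analytic in $h_c^4$. At $h_c=0$ it becomes

$$H'''=H-H^{-3},\qquad H(-\infty)=1,\quad H>1.$$

The solution is increasing, convex and unbounded. Since $H^{-3}$ is bounded, $H$ is a positive multiple of $e^x$ plus a bounded term. The forcing is therefore $O(e^{-3x})$, and after a translation

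$$H=e^x+2\,\mathrm{Re}(be^{\omega x})+O(e^{-3x}).\tag{9}$$

We claim that $b\ne0$. The function $Y=H-H'$ solves $Y''+Y'+Y=H^{-3}$. If $b=0$, then $Y=O(e^{-3x})$ and

$$Y(x)=\frac2{\sqrt3}\int_0^\infty e^{t/2}\sin\Big(\frac{\sqrt3t}{2}\Big)H^{-3}(x+t)\,dt.$$

In particular $H^3Y\to1/7$ as $x\to\infty$.

Suppose that $H^3Y\le1/4$ on $[x,\infty)$. There $(H^4)'\ge4H^4-1$. Since $H>1$, this gives $H^4(x+t)\ge\frac34e^{4t}H^4(x)$. Consequently

$$H^3(x)Y(x)\le\frac43\int_0^\infty te^{-5t/2}dt=\frac{16}{75}<\frac14 .$$

By continuity the inequality holds for all $x$. But $H^3Y\to1$ as $x\to-\infty$, which proves the claim.

Equation (9) now gives

$$y=1+\beta H^{\mu_+}+\bar\beta H^{\mu_-}+O(H^{-3}),\qquad\beta=2b(\omega-1)\neq0,$$

and the corresponding expansion of $\dot y$. For large $H$ we have $y\approx1$, where Eq. (6) is regular. The expansions thus also hold for $|\mathrm{Im}\ln H|\le1$.

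*Passage to the meniscus.* Let $h_c$ be complex with $|\arg h_c|\le1$. Fix a large $T$ and put $h_0=|h_c|e^T$. As $h_c\to0$, the data at $h_0$ approach those just computed, so $m=O(e^{-3T/2})$. Lemma 2 yields

$$\beta_+(h_m)=\beta h_c^{-\mu_+}+|h_c|^{3/2}\,[O(e^{-3T/2})+o(1)],$$

and likewise for $\beta_-$ with $\bar\beta$ and $\mu_-$.

By Eq. (6), $\mathcal K-K_*=\kappa\beta_+(h_m)+\bar\kappa\beta_-(h_m)$, where $\kappa=h_m(z_++\frac12\dot z_+)|_{h_m}$. If $\kappa$ vanished, $z_+$ and $z_-$ would satisfy the same homogeneous condition at $h_m$ and would be linearly dependent. Hence $\kappa\neq0$.

Letting first $h_c\to0$ and then $T\to\infty$, we obtain

$$\mathcal K=K_*+\kappa\beta h_c^{-\mu_+}+\bar\kappa\bar\beta h_c^{-\mu_-}+o(|h_c|^{3/2})$$

uniformly in the sector, where $\mathcal K$ is analytic. This is Eq. (7), and Cauchy's estimates justify differentiation.

The zeros of $d\mathcal K/d\ln h_c$ are therefore simple, and their spacing in $\ln h_c$ tends to $2\pi/\sqrt3$. At these zeros the bracket in Eq. (7) tends alternately to $\pm C_1/2$. This gives Eq. (8). ∎

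The ratios are independent of $h_m$ and of the form of $v_s$ in thick films. Their size indicates why the cascade is hard to see numerically. Extrapolating from the first fold at $h_c\approx0.2$ [1] puts the second near $5\times10^{-3}$ and the third near $10^{-4}$.

### B. Partially wetting liquid

We now let $h_p\to0$ at a fixed contact angle $\theta>0$. Coating films with $h_p<h_c<2^{1/3}h_p$ are labelled by

$$p=w'(h_c),\qquad 0<p<\frac{5\theta^2}{12h_p}.$$

The limiting profile solves $h'''=q(h)/h^3$ wherever $h>0$, and starts from $(h,h',h'')=(0,\theta,-p)$. At every later contact with $h=0$, the slope changes sign and the curvature is continuous.

We call an arc between two contacts a ridge. Let $n$ be the number of ridges and $\mathcal K_0(p,\theta)$ the curvature on reaching $h_m$.

**Theorem 2.** Let $\theta$ lie in a compact subset of $(0,\infty)$. For all sufficiently large $p$, the limiting profile has finitely many ridges and reaches $h_m$. There are continuous functions $\rho(p,\theta)$ and $\Theta(p,\theta)$ with

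$$\mathcal K_0=K_*+\rho\sin\Theta,\qquad \rho\asymp p^{-1}\asymp n^{-1/3},\tag{10}$$

$$n=\frac56\Big(\frac p\theta\Big)^3+O(\ln p),\qquad \Theta=2\pi n+O(\ln p).\tag{11}$$

Moreover, $\mathcal K\to\mathcal K_0$ as $h_p\to0$, uniformly on compact sets of such $(p,\theta)$.

*Proof.* The last statement is proved in Appendix B. The rest takes four steps.

*Step 1: the ridge train.* Let ridge $i$ start with slope $s_i$ and curvature $-k_i$, so that $s_0=\theta$ and $k_0=p$. Put

$$a_i=(s_i/k_i)^3,\qquad \sigma_i=s_i^{5/3}k_i^{-2/3},\qquad \sigma=\sigma_0.$$

Measure heights by $s_i^2/k_i=\sigma_ia_i^{1/9}$ and lengths by $s_i/k_i$. The ridge then solves $\hat h'''=a_i\hat h\,[1+O(\sigma_i^4a_i^{4/9})]$.

For small $a_i$ and $\sigma_i$ it is a regular perturbation of $\hat h=\hat x-\hat x^2/2$ on $[0,2]$. This parabola has $\int\hat h=2/3$ and $\int\hat h^2=4/15$. Integrating the equations for $h''$ and for $\frac12h'^2-hh''$ across the ridge gives

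$$\frac{k_{i+1}}{k_i}=1-\frac23a_i+O(a_i\delta_i),\qquad \frac{s_{i+1}}{s_i}=1-\frac4{15}a_i+O(a_i\delta_i),$$

where $\delta_i=a_i+\sigma_i^4a_i^{4/9}$. It follows that

$$\frac1{a_{i+1}}=\frac1{a_i}-\frac65+O(\delta_i),\qquad \ln\frac{\sigma_{i+1}}{\sigma_i}=O(a_i\delta_i).\tag{12}$$

Fix a small $a_*$, and note that $a_0$ and $\sigma$ tend to zero as $p\to\infty$. While $a_i\le a_*$ and $\frac12\le\sigma_i/\sigma\le2$, we have $a_i+a_i^2\le a_{i+1}\le2a_i$. For each exponent $r$ used below, this implies

$$\sum a_i^r\le C\int_{a_0}^{2a_*}a^{r-2}da .$$

Hence $\sum a_i\delta_i\le C(a_*+\sigma^4)$, which preserves the bound on $\sigma_i/\sigma$ by induction. Also $\sum\delta_i=O(\ln p)$, because $\sigma^4a_0^{-5/9}=O(1/p)$.

Summing Eq. (12), the first index $N$ with $a_N>a_*$ satisfies

$$N=\frac5{6a_0}+O(\ln p),\qquad s_N\asymp k_N\asymp\sigma=\theta^{5/3}p^{-2/3}.$$

*Step 2: the last ridges.* It suffices to prove the remaining bounds along an arbitrary sequence $p\to\infty$. Pass to a subsequence on which $(s_N,k_N)/\sigma$ converges. For $H=h/\sigma$, the limiting equation is $H'''=H$ with the same reflection rule.

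This limiting orbit has finitely many contacts. Indeed, a contact with $H''\ge0$ is the last one, since afterwards $H$, $H'$ and $H''$ all increase.

Consider instead successive contacts with negative curvature, and write $(s_i,-k_i)$ for their scaled data. The quantity $H^3+H'^3+H''^3-3HH'H''$ is conserved on each arc, so

$$k_{i+1}^3+s_{i+1}^3=k_i^3-s_i^3.\tag{13}$$

Furthermore, while $H''<0$,

$$\Big(\frac{\frac12H'^2-HH''}{-H''}\Big)'=\frac{HH'^2}{2H''^2}\ge0 .$$

Thus $s_i^2/k_i\ge c$. Equation (13) requires $k_i>s_i$, and hence $s_i>c$. Each step lowers $k_i^3$ by at least $c^3$, so there are finitely many steps.

After the last contact, $H=Ae^x+2\,\mathrm{Re}(be^{\omega x})$. Positivity forces $A>0$, and the vanishing of $H$ at that contact forces $b\ne0$.

Orbits depend continuously on their data through every contact. This is clear for transversal contacts. A tangential contact has $H''>0$, because the origin cannot be reached in finite distance. Nearby orbits then either miss the substrate or reflect once with a small slope.

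Thus $n=N+O(1)$. The same reasoning shows that the full limiting profile depends continuously on $(p,\theta)$.

*Step 3: passage to the meniscus.* At $h_0=R\sigma$, with $R$ large and fixed, Step 2 gives $|z|+|\dot z|\asymp R^{-3/2}$. By Lemma 2 with $h_c=0$, the amplitudes $\beta_\pm$ subsequently change only by a small fraction. At $h_m$ we obtain

$$|z|+|\dot z|\asymp\sigma^{3/2}=\theta^{5/2}/p.\tag{14}$$

*Step 4: the phase.* Let $u_1(h)$ and $u_2(h)$ be the slope and curvature of $h_*$ at height $h$. Both are nonnegative and vanish at $h=0$. Along the limiting profile write

$$\big(h'-u_1(h),\;h''-u_2(h)\big)=\rho\,(-\cos\Theta,\ \sin\Theta).$$

This vector never vanishes. At $h>0$ a zero would make the arc coincide with $h_*$, which has no contact. At $h=0$ we have $(h',h'')\neq(0,0)$.

Start with $\Theta\in(\pi,3\pi/2)$ and continue $\Theta$ along each arc. At a reflection, rotate the vector to its new position through the upward direction. This increment tends to zero as the contact becomes tangential. The values of $\rho$ and $\Theta$ at $h_m$ are therefore continuous in $(p,\theta)$.

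On each of the first $N$ ridges the second component is negative. Each such ridge, together with its reflection, advances $\Theta$ from one interval $(\pi,3\pi/2)+2\pi i$ to the next.

The part covered by Step 2 contributes $O(1)$. In Step 3, $\beta_\pm$ stay close to constants, so the rotation is $O(\ln(h_m/h_0))=O(\ln p)$. This proves Eq. (11), and Eq. (14) gives Eq. (10). ∎

The limiting curve thus crosses $K_*$ at least $2n-O(\ln n)$ times before the profile has $n$ ridges. We next transfer this to the two control parameters of Ref. [1].

**Corollary.** Fix any integer $J$ and the contact angle $\theta_*>0$ at $K=K_*$. For sufficiently small $h_p$, at least $J$ steady states coexist at $\mathrm{We}_s\epsilon_s=B_*$. With either $\epsilon_s$ or $\mathrm{We}_s$ as control parameter, there is a connected branch with at least $J$ folds.

*Proof.* The first claim follows from the sign changes in Eq. (10) and uniform convergence.

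For the second, write $\theta=\theta(K)$ along the sweep. Take a rectangle $p_1\le p\le p_2$, $|K-K_*|\le K_*/2$, with $p_1$ so large that $\rho<K_*/4$ throughout. For small $h_p$, the analytic function $\mathcal K(p,\theta(K))-K$ is positive on the lower edge and negative on the upper edge.

Its zero set therefore has a component joining the sides $p=p_1$ and $p=p_2$. This component contains a path between them, since compact semianalytic sets can be triangulated [16].

If $p_2$ is chosen large enough, $\Theta$ passes through $J+2$ successive odd multiples of $\pi/2$ along the path. At these points $K-K_*=\pm\rho+o(1)$, with alternating signs. Hence $K$ turns at least $J$ times. ∎

### C. Unstable modes

We begin with the wetting liquid.

**Theorem 3.** Let $\mathrm{Ha}=0$. There is a $\lambda_*>0$ for which the numbers $\lambda_j=\lambda_*e^{-2\sqrt3\pi j}$ have the following property. For each small $\varepsilon>0$ there is a $C_\varepsilon$ such that, whenever

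$$C_\varepsilon h_c^3\le\lambda_j\le1/C_\varepsilon,$$

Eq. (5) has exactly one eigenvalue with $|\lambda/\lambda_j-1|<\varepsilon$. This eigenvalue is real and positive.

The number of unstable eigenvalues is thus at least $\frac{\sqrt3}{2\pi}\ln(1/h_c)-O(1)$. By Theorem 1, this matches the number of folds passed, to leading order.

*Proof.* It suffices to consider sequences with $\lambda_j\to0$ and $h_c^3/\lambda_j\to0$. Put $\lambda=\lambda_j\Lambda$ with $|\Lambda-1|\le1/2$. Let $\xi$ be the coordinate $x$, shifted so that $h^3=\lambda_j$ at $\xi=0$.

For $h\ge Ch_c$, the proof of Theorem 1 shows that $h'/h$ and $g_h$ both equal $1+O(h^4+(h_c/h)^{3/2})$. Locally in $\xi$, Eq. (5) therefore converges to

$$Z''''-Z'+\Lambda e^{-3\xi}Z=0.\tag{15}$$

This equation has the Frobenius solutions $Z_\alpha=e^{\alpha\xi}[1+O(e^{-3\xi})]$, with $\alpha\in\{0,1,\omega,\bar\omega\}$. Eigenvalues occur where two planes of solutions intersect nontrivially. One consists of those that decay in the film, the other of those that satisfy the meniscus conditions.

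*Step 1: decaying solutions of Eq. (15).* Define

$$Z^\pm=\frac1{2\pi i}\int_{\mathrm{Re}\,\nu=1}e^{\pm i\pi\nu}\Big(\frac{81e^{3\xi}}{\Lambda}\Big)^{\nu}\prod_\alpha\Gamma\Big(\nu-\frac\alpha3\Big)d\nu .$$

The integrals converge by Stirling's formula. The shift $\nu\to\nu+1$ shows that they solve Eq. (15). Moving the contour to the right shows rapid decay as $\xi\to-\infty$. Moving it to the left gives

$$Z^\pm=\sum_\alpha c_\alpha e^{\pm i\pi\alpha/3}(81/\Lambda)^{\alpha/3}Z_\alpha,\qquad c_\alpha=\prod_{\alpha'\ne\alpha}\Gamma\Big(\frac{\alpha-\alpha'}3\Big)\neq0 .$$

The two solutions are independent. Up to a factor, exactly one combination has no $Z_1$ component. Its oscillatory part is

$$d\,\Lambda^{-\omega/3}Z_\omega+\bar d\,\Lambda^{-\bar\omega/3}Z_{\bar\omega},\qquad d=c_\omega81^{\omega/3}\sin\frac{\pi(\omega-1)}3\ne0.\tag{16}$$

*Step 2: the film side.* For $\mathrm{Re}\,\lambda>0$, the decaying solutions of Eq. (5) form a plane. Indeed, the flat film has no imaginary spatial eigenvalues there, and two have positive real part when $\lambda$ is large.

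Put $\mathcal B=\mathrm{Re}(\bar Z'Z''-\bar ZZ'''+\bar ZZ')$. Then

$$\mathcal B'=|Z''|^2+|Z'|^2+h^{-3}|Z|^2\,\mathrm{Re}\,\lambda+\mathrm{Re}[\bar Z(Z''-g_hZ')].$$

Since $h$ is increasing, there is a fixed $\xi_0$ such that $\mathcal B'\ge\frac12(|Z|^2+|Z'|^2+|Z''|^2)$ for $\xi\le\xi_0$. Decaying solutions with normalised data at $\xi_0$ are therefore uniformly bounded in $H^2(-\infty,\xi_0)$. Their limits are $H^2$ solutions of Eq. (15).

These $H^2$ solutions form at most a plane. Otherwise a nonzero one would have $Z(\xi_0)=Z'(\xi_0)=0$, and hence $\mathcal B\le-c$ far to the left. But

$$\mathcal B=\mathrm{Re}(2\bar Z'Z''+\bar ZZ')-(\mathrm{Re}\,\bar ZZ'')',$$

so the integrable function $\mathrm{Re}\,\bar ZZ''$ would diverge. The film plane therefore converges to $\mathrm{span}(Z^+,Z^-)$.

*Step 3: the meniscus side.* The vector $U=(\eta,\eta',\eta'',Z/h^3)$ satisfies

$$\dot U=\big[\mathsf A+O\big(h^4+(h_c/h)^{3/2}+\lambda_j/h^3\big)\big]U.$$

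The constant matrix $\mathsf A$ has eigenvalues $\alpha=-3,1,\omega,\bar\omega$. Normalise its eigenvectors $e_\alpha$ to have first component $\alpha$. The error term has a bounded integral in $\ln h$ over $\lambda_j^{1/3}\le h\le h_m$.

Let $\mathcal W$ be the exterior product of the solutions with $U=(0,1,0,0)$ and $U=(0,0,0,1)$ at $h_m$. Towards small $h$, its dominant exponents are $\omega-3$ and $\bar\omega-3$, with real part $-7/2$. Gronwall's inequality gives $|\mathcal W|\le Ch^{-7/2}$. Variation of constants then gives, at fixed $\xi\ge0$,

$$\mathcal W=h^{-3}e_{-3}\wedge(\gamma h^\omega e_\omega+\bar\gamma h^{\bar\omega}e_{\bar\omega})+h^{-7/2}[O(e^{-3\xi})+o(1)].$$

Here $\gamma$ is the coefficient obtained for $\lambda=h_c=0$. To see this, use continuous dependence above a small fixed height and the integrable error bound below it.

The coefficient $\gamma$ is nonzero. For $\lambda=h_c=0$ the flux $Z$ is constant, so the second solution has a nonzero $h^{-3}$ component. The first has $Z=0$ and $\eta=0$ at $h_m$. It is therefore not a multiple of the translation mode $h_*'\sim h$, and it has a nonzero oscillatory part.

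Consequently the meniscus plane converges to the span of

$$Z_0\quad\text{and}\quad\gamma\lambda_j^{\omega/3}Z_\omega+\bar\gamma\lambda_j^{\bar\omega/3}Z_{\bar\omega}.$$

This span is the same for every $j$.

*Step 4: matching.* By Eq. (16), the limiting planes intersect exactly when

$$(\Lambda\lambda_j)^{i/\sqrt3}=\frac{d\,\bar\gamma}{\bar d\,\gamma}.$$

The right-hand side has modulus one. Choose $\lambda_*>0$ so that the equation holds at $\Lambda=1$. The limiting matching determinant is then a nonvanishing multiple of $\Lambda^{i/\sqrt3}-1$, which has a simple zero at $\Lambda=1$.

Both planes depend analytically on $\Lambda$ and converge uniformly. Hurwitz's theorem gives exactly one nearby eigenvalue. It is real because the spectrum is symmetric under conjugation. ∎

For partial wetting, a different source of instability is the thin trough between neighbouring ridges.

**Theorem 4.** Let $(p,\theta)$ range over a compact set on which Theorem 2 applies. For small $h_p$, Eq. (5) has at least $n-1$ eigenvalues, counted with algebraic multiplicity, with $\mathrm{Re}\,\lambda\ge c/h_p$.

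*Proof.* We may again argue along a sequence $h_p\to0$ on which $(p,\theta)$ converges. Let $\|\cdot\|$ be the norm of $L^2(h^{-3}dx)$ and $\|\cdot\|_2$ the unweighted norm.

Write Eq. (5) as $\lambda Z=(\mathcal L_0+\mathcal D)Z$, with $\mathcal DZ=h^3g_hZ'$. The operator $\mathcal L_0$ is self-adjoint and has the quadratic form $-\mathcal A$, where

$$\mathcal A(Z)=\int\big(|Z''|^2+w''(h)|Z'|^2\big)dx,\qquad Z\in H^2,\quad Z'(0)=0 .$$

*Step 1: one mode per trough.* All contacts except possibly the last are transversal. Near such a contact, Appendix B shows that $h/h_p$ converges on the scale $X=x/h_p$ to an even solution of $H''=\frac12\theta^2F'(H)$. Its derivative $H'$ is a bounded, odd solution of the Euler–Lagrange equation of

$$\int\big(u'^2+\tfrac12\theta^2F''(H)u^2\big)dX .$$

Cutting off $|H'|$ at distance $R$ gives this form the value $O(1/R)$. Rounding off the corner at $X=0$ lowers it by a fixed amount. So the form is negative for some compactly supported $u$.

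Subtracting a wide, distant bump makes $\int u=0$ at arbitrarily small cost. Then $Z=\int u\,dX$ has compact support, and rescaling gives $\mathcal A(Z)\le-c_1h_p^{-1}\|Z\|^2$.

Different troughs give disjoint supports. Hence the spectral subspace of $\mathcal L_0$ for $[c_1/h_p,\infty)$ has dimension at least $n-1$.

*Step 2: a spectral gap.* Put $W=\max(-w''(h),0)$. It is supported in an interval of bounded length $\ell$, and it satisfies $W\le3w'(h)/h_p$. On that interval $\int w'\,dx=[h']-\int P\,dx$ is bounded. Thus $\int W\le C/h_p$.

Divide the interval into pieces $I$ with $|I|\int_IW=1$, apart from a final remainder. By the Cauchy–Schwarz inequality there are at most $1+(\ell\int W)^{1/2}=O(h_p^{-1/2})$ pieces. If $Z'$ vanishes at one end of each piece, then $\mathcal A(Z)\ge0$.

The positive spectrum of $\mathcal L_0$ therefore consists of $O(h_p^{-1/2})$ eigenvalues. Some $\lambda_0\in[c_1/(2h_p),c_1/h_p]$ then has distance at least $\Delta=ch_p^{-1/2}$ from the spectrum.

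*Step 3: the drift term.* We have $W\le\tilde W:=Ch_p^2/h^4$, and $h'$ is bounded. Integration by parts and Young's inequality give

$$\int\tilde W|Z'|^2\le\tfrac12\|Z''\|_2^2+C\int(\tilde W^2+\tilde Wh^{-2})|Z|^2 .$$

Because $h>h_p$, the last term is at most $Ch_p^{-1}\|Z\|^2$. Hence $\|Z''\|_2^2\le2\mathcal A(Z)+M\|Z\|^2$ with $M=C/h_p$. In particular $\mathcal L_0\le M/2$, and

$$\|\mathcal DZ\|^2\le C\|Z\|_2\|Z''\|_2\le C\|Z\|\,\|(M-\mathcal L_0)^{1/2}Z\| .$$

On the boundary of the rectangle $\lambda_0\le\mathrm{Re}\,\lambda\le2M$, $|\mathrm{Im}\,\lambda|\le M$, the spectral theorem now gives

$$\|\mathcal D(\mathcal L_0-\lambda)^{-1}\|\le CM^{1/4}/\Delta=O(h_p^{1/4}).$$

The Riesz projection of $\mathcal L_0+t\mathcal D$ for this rectangle is thus continuous for $0\le t\le1$. Its rank is constant [17], and by Step 1 it is at least $n-1$. ∎

## V. Conclusion

We have shown that the SAW-driven meniscus has two unbounded cascades of folds. Both are organised by the same filmless profile and accumulate at $\mathrm{We}_s\epsilon_s=B_*$.

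For a wetting liquid, the branch folds infinitely often before it reaches the critical Weber number noted in Ref. [1]. The fold positions and the unstable eigenvalues form geometric sequences with explicit ratios.

For a partially wetting liquid, the number of folds and the number of unstable modes both diverge as the precursor thickness vanishes at fixed contact angle. The apparently exponential decay found at $h_p=0.1$ does not persist in this limit. The amplitude decays as $n^{-1/3}$, in contrast to the exponential snaking of the dragged plate [6].

Our results concern a one-dimensional, semi-infinite substrate without gravity. In Theorems 2 and 4 the limit $h_p\to0$ is taken before the number of ridges becomes large. The eigenvalue counts are lower bounds, and we have not shown that the folds of the partially wetting liquid are nondegenerate.

Inserting the largest admissible $p$ into Eq. (11) suggests that the number of folds grows like $(\theta/h_p)^3$. This agrees with the trends in Weber and Hamaker number reported in Ref. [1], but it remains a conjecture.

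We have not treated the Hopf and Bogdanov–Takens bifurcations. Combining the present description of the steady states with methods such as those of Ref. [18] would be a natural next step.

## Appendix A: Properties of the SAW flux

Write $\cos2h+\cosh2h=\sum_kD_kh^{4k}$, with $D_k=2\cdot16^k/(4k)!$. Then

$$h(\sinh2h-\sin2h)=\sum_k2kD_kh^{4k},\qquad 2\cos h\cosh h=\sum_k(-\tfrac14)^kD_kh^{4k}.$$

Therefore

$$q=2\,\frac{\sum_kr_kD_kh^{4k}}{\sum_kD_kh^{4k}},\qquad r_k=2k-1+(-\tfrac14)^k .$$

Since $r_0=0$, $r_1D_1=1$ and $D_0=2$, the function $q/h^4$ is analytic in $h^4$ and equals one at $h=0$.

The quantity $hq'/8$ is the covariance of $k$ and $r_k$ under weights proportional to $D_kh^{4k}$. It is positive because $r_k$ is strictly increasing.

## Appendix B: Limit of vanishing precursor thickness

Take $h_p\to0$ along a sequence on which $(p,\theta)$ converges. Then $h_c/h_p\to1$ and $w(h_c)\to-\theta^2/2$.

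Put $l=h_p^{1/2}$. For $h\ge l$, both $w$ and $w'$ tend uniformly to zero, and $g$ tends uniformly to $q/h^3$. The system $h''=P+w'(h)$, $P'=g$ therefore converges to the limiting equation there. It remains to examine the layer $h<l$.

*Departure from the film.* We have $P(-\infty)=-p$, and $P$ increases. Multiplying $h''=P+w'$ by $h'$ gives, as long as $h'>0$ and $h\le l$,

$$\tfrac12h'^2\ge w(h)-w(h_c)-p(h-h_c)\ge c\min\{1,(h-h_c)^2/h_p^2\}.$$

The second inequality uses convexity of $w$ near $h_p$, its monotonicity beyond, and $pl\to0$. Thus $h$ increases all the way to $l$.

Since $0\le g\le C(h-h_c)$, the changes of $P$ and $E$ up to that point are $O(l^2)$. Equation (4) then gives $h'\to\theta$ and $P\to-p$ at $h=l$.

*Later contacts.* Suppose the profile enters the layer with slope $-s+o(1)$. We have $s<\theta$, because $E$ has dropped by a fixed amount along the first ridge. Over any bounded distance within the layer, $P$ and $E$ change by $o(1)$. Hence

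$$h'^2=s^2+\theta^2F(h/h_p)+o(1).\tag{B1}$$

Let $s>0$. Since $F(1)=-1$, Eq. (B1) keeps $h/h_p$ above $1+c$. For a sufficiently large fixed $R$, we have $|h'|\ge s/2$ where $h\ge Rh_p$, and $h''\ge c/h_p$ where $h\le Rh_p$. The profile therefore turns once and leaves the layer within a distance $O(l)$.

About its minimum, $h/h_p$ converges locally on the scale $x/h_p$ to the even solution of $H''=\frac12\theta^2F'(H)$ with $H'^2=s^2+\theta^2F(H)$.

Let $s=0$. The limiting contact is then tangential and has positive curvature. Thus $h''\ge P\ge c$ in the layer, and the profile leaves it within a distance $O(l^{1/2})$, if it enters at all.

In both cases the exit slope is $s+o(1)$ and $P$ changes by $o(1)$. This is the reflection rule. There are finitely many contacts and the final crossing of $h_m$ is transversal, so $\mathcal K\to\mathcal K_0$. Since the sequence was arbitrary and $\mathcal K_0$ is continuous, the convergence is uniform on compact sets.
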